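\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\sS}{\mathfrak{s}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\rest}{\upharpoonright}
\begin{document}

\title{Hechler's conjecture for definable ideals\thanks{\textit{keywords:} almost disjoint refinements, \textsf{MAD} families, ultrafilters, splitting number, analytic ideals. \textit{AMS classification:} 03E05, 03E15, 03E17, 54D80.}}
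\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove in \textsf{ZFC} that the positive sets of an ideal have an almost disjoint refinement whenever the ideal contains a tall union of $\aleph_1$ analytic families. This establishes Hechler's conjecture of 1978 for all Borel, analytic and coanalytic ideals, and more generally for all $\boldsymbol{\Sigma}^1_2$ ideals. No assumption on cardinal invariants, on the size of the continuum or on pcf theory is needed.
\end{abstract}

\section{Introduction}

The basic difficulty in building a special \textsf{MAD} family\footnote{The notions used in this introduction are defined in the next section.} is that the construction may become maximal before all of its requirements have been met. How early this can happen is now much better understood. Guzm\'an and Kalajdzievski \cite{GK} proved the consistency of $\omega_1=\mathfrak{u}<\mathfrak{a}$, and Pelayo-G\'omez \cite{Pelayo} solved Roitman's problem by proving that $\mathfrak{d}=\omega_1$ implies $\mathfrak{a}=\omega_1$. The same difficulty lies behind two other classical problems, which concern the structure of \textsf{MAD} families rather than their size.

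An \emph{almost disjoint refinement} of a family $\mathcal{H}\subseteq[\omega]^\omega$ is a choice of infinite sets $A_X\subseteq X$, for $X\in\mathcal{H}$, such that $A_X\cap A_Y$ is finite whenever $X\neq Y$. If $\I$ is an ideal and $\I^+$ has such a refinement, then $\I$ is tall. The converse is known as \emph{Hechler's conjecture}. It is a translation of his question whether every nowhere dense subset of $\omega^*$ is a $\cc$-set (see \cite{BS} and \cite{HS}).

\begin{problem}[Hechler \cite{Hechler}]
Does $\I^+$ have an almost disjoint refinement for every tall ideal $\I$?
\end{problem}

\begin{problem}[Erd\H{o}s and Shelah \cite{ES}]
Is there a completely separable \textsf{MAD} family?
\end{problem}

A positive answer to the first problem gives a positive answer to the second. The conjecture follows from each of $\mathfrak{a}=\cc$, $\bb=\mathfrak{d}$ and $\mathfrak{d}\leq\mathfrak{a}$ (see \cite{BS} and \cite{Simon}). The main advance came with the following theorem, whose method was streamlined in \cite{MRS} and is surveyed in \cite{Guzman}.

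\begin{theorem}[Shelah \cite{Shelah}]
Hechler's conjecture holds if $\sS<\bb$, and it holds if $\cc<\aleph_\omega$.
\end{theorem}

Shelah also showed that a counterexample would require large cardinals. When $\sS$ is larger than $\mathfrak{a}$, his construction depends on a pcf hypothesis about $\sS$.

Much less was known without additional hypotheses. Balcar and Vojt\'a\v{s} \cite{BV} verified the conjecture for maximal ideals and for $\mathsf{fin}\times\mathsf{fin}$, and further individual ideals are treated in \cite{BS}. To our knowledge it was open for $F_\sigma$ ideals, and even for the ideal $\mathcal{ED}_{\mathrm{fin}}$ generated by the selectors of a partition into finite sets of unbounded size. Farkas, Khomskii and Vidny\'anszky \cite{FKV} studied refinements for analytic and coanalytic ideals, but theirs refine the positive sets of a ground model inside an extension with new reals. We will prove the following:

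\begin{theorem}\label{main}
Let $\I$ be an ideal on $\omega$ that contains a tall family which is the union of at most $\aleph_1$ analytic sets. Then $\I^+$ has an almost disjoint refinement. In particular, Hechler's conjecture holds for every $\boldsymbol{\Sigma}^1_2$ ideal.
\end{theorem}

The theorem does not settle the conjecture for arbitrary ideals, and it does not solve the problem of Erd\H{o}s and Shelah.

The case $\sS\leq\bb$ is covered by Shelah's method, which we recall in Section 3. The new case is $\bb<\sS$. Here a family of fewer than $\sS$ almost disjoint sets may be maximal, so the usual recursion can get stuck. We get around this in three steps.

In Section 4 we attach a partial order to each decreasing sequence of sets, and we refine the sets that contain large antichains. All the sets chosen in that recursion are chains, and fewer than $\sS$ chains can always be avoided, whatever the value of $\mathfrak{a}$ is.

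In Section 5 we show that along any ultrafilter $\U$ there is such an order whose infinite chains are all inside, or all outside, a given analytic set. By looking for it in $L[\U]$, we find it after asking only countably many questions about $\U$. This gives a partition of $\omega^*$ into zero sets. The use of ultrafilter trees was suggested by the treatment of closed almost disjoint families in \cite[Section 7]{GK}.

In Section 6 we put the local refinements together.

\section{Preliminaries and notation}

We write $A\subseteq^*B$ if $A\setminus B$ is finite, and we call $A$ and $B$ \emph{almost disjoint} if $A\cap B$ is finite. An \emph{\textsf{AD} family} consists of pairwise almost disjoint infinite sets. A \emph{\textsf{MAD} family} is an infinite maximal one. A \emph{pseudointersection} of a family is an infinite set almost contained in each of its members. A family is \emph{tall} if every infinite subset of $\omega$ has infinite intersection with one of its members.

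Ideals contain the finite sets and are proper unless we say otherwise. Filters contain the cofinite sets, and $\omega^*$ is the space of ultrafilters on $\omega$. For an ideal $\I$, the members of $\I^+=\wp(\omega)\setminus\I$ are called \emph{positive}. The ideal generated by a \textsf{MAD} family $\B$ is $\I(\B)$, and $\B$ is \emph{completely separable} if every set in $\I(\B)^+$ contains a member of $\B$.

A set $S$ \emph{splits} $X$ if $X\cap S$ and $X\setminus S$ are infinite. The \emph{splitting number} $\sS$ is the least size of a family that splits every infinite set. The \emph{bounding number} $\bb$ is the least size of an unbounded family in $(\omega^\omega,\leq^*)$, and $\mathfrak{a}$ is the least size of a \textsf{MAD} family. We will use that $\omega_1\leq\bb\leq\mathfrak{a}$, that $\sS\leq\cc$, and that $\bb$ and $\sS$ have uncountable cofinality. See \cite{Blass} for these invariants and for $\mathfrak{d}$ and $\mathfrak{u}$.

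\begin{lemma}\label{contain}
A family $\mathcal{H}\subseteq[\omega]^\omega$ has an almost disjoint refinement if and only if there is an \textsf{AD} family $\A$ such that every $X\in\mathcal{H}$ contains a member of $\A$.
\end{lemma}

\begin{proof}
Given $\A$, replace each member by an \textsf{AD} family of $\cc$ of its subsets. Now every $X\in\mathcal{H}$ contains $\cc$ members. Since $|\mathcal{H}|\leq\cc$, we can recursively choose a different one for each $X$. The other direction is clear.
\end{proof}

We will need four known results. A set $S$ \emph{block splits} a partition of $\omega$ into finite intervals if it contains infinitely many of the intervals and is disjoint from infinitely many of them.

\begin{proposition}[Kamburelis, W\k{e}glorz \cite{KW}]\label{block}
There is a family of size $\max\{\bb,\sS\}$ such that every interval partition is block split by one of its members.
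\end{proposition}

\begin{proposition}[Mathias \cite{Mathias}]\label{happy}
Let $\B$ be a \textsf{MAD} family. A set is in $\I(\B)^+$ if and only if it has infinite intersection with infinitely many members of $\B$. Every decreasing sequence in $\I(\B)^+$ has a pseudointersection in $\I(\B)^+$.
\end{proposition}

\begin{proposition}[Dilworth \cite{Dilworth}]\label{dilworth}
A partial order with no antichain of size $n$ is the union of fewer than $n$ chains.
\end{proposition}

Here an antichain is a set of pairwise incomparable elements. For an ultrafilter $\U$, a \emph{$\U$-tree} is a nonempty tree $T$ of finite increasing sequences such that $suc_T(s)=\{n\mid s^\frown n\in T\}$ is in $\U$ for every $s\in T$. We identify a branch of $T$ with its range.

\begin{proposition}[Louveau \cite{Louveau}, see also {\cite[Chapter 7]{Todorcevic}}]\label{louveau}
If $\U$ is an ultrafilter and $\Sa\subseteq[\omega]^\omega$ is analytic, there is a $\U$-tree $T$ such that either every branch of $T$ is in $\Sa$, or no branch of $T$ is in $\Sa$.
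\end{proposition}

\section{Refinements from a splitting tree}

The next lemma is an abstract form of the construction in \cite{Shelah} and \cite{MRS}. We include its proof because we will apply it to two different kinds of ideals.

\begin{lemma}\label{tree}
Let $\kappa=\max\{\bb,\sS\}$, let $\N$ be an ideal, and let $\mathcal{C}$ be a family of infinite members of $\N$. Assume the following:
\begin{enumerate}
\item For every $X\in\N^+$ there is an interval partition such that $X\cap Y\in\N^+$ whenever $Y$ contains infinitely many of its intervals.
\item If $X_0\supseteq X_1\supseteq\cdots$ are in $\N^+$ and $\Z\subseteq\N$ has size less than $\kappa$, then $\{X_n\mid n\in\omega\}$ has a pseudointersection $A\subseteq X_0$ that belongs to $\mathcal{C}$ and is almost disjoint from every member of $\Z$.
\end{enumerate}
Then there is an \textsf{AD} family $\A\subseteq\mathcal{C}$ such that every $X\in\N^+$ contains a member of $\A$.
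\end{lemma}

\begin{proof}
Let $\{S_\alpha\mid\alpha<\kappa\}$ be as in Proposition \ref{block}, and write $S^1_\alpha=S_\alpha$ and $S^0_\alpha=\omega\setminus S_\alpha$. Given $X\in\N^+$, by (1) there is a least $\alpha(X)<\kappa$ such that $X\cap S^0_{\alpha(X)}$ and $X\cap S^1_{\alpha(X)}$ are both positive. Let $\tau_X:\alpha(X)\to2$ be the unique function such that
\[
X\setminus S_\alpha^{\tau_X(\alpha)}\in\N\quad\text{for every }\alpha<\alpha(X).
\]
If $Y=X\cap S^i_{\alpha(X)}$, then $\tau_Y$ extends $\tau_X{}^\frown i$.

Enumerate $\N^+$ as $\{X^\delta\mid\delta<\cc\}$. We recursively choose $\rho_\delta\in2^{<\kappa}$ and $A_\delta\in\mathcal{C}$ such that:
\begin{enumerate}
\item[(a)] $A_\delta\subseteq X^\delta$, and $A_\delta\subseteq^*S_\alpha^{\rho_\delta(\alpha)}$ for every $\alpha\in dom(\rho_\delta)$.
\item[(b)] If $\gamma<\delta$, then $\rho_\delta\nsubseteq\rho_\gamma$ and $A_\gamma\cap A_\delta$ is finite.
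\end{enumerate}

At step $\delta$, define positive sets $X_s$ for $s\in2^{<\omega}$ by $X_\emptyset=X^\delta$ and $X_{s^\frown i}=X_s\cap S^i_{\alpha(X_s)}$. For $f\in2^\omega$ let $\tau_f=\bigcup_n\tau_{X_{f\rest n}}$. These sequences are pairwise incomparable, and they belong to $2^{<\kappa}$ because $\kappa$ has uncountable cofinality. Each earlier $\rho_\gamma$ extends at most one of them. Hence there is $f$ such that no earlier $\rho_\gamma$ extends $\tau_f$. Put $\rho_\delta=\tau_f$.

For each $\alpha\in dom(\rho_\delta)$ choose $n$ with $\alpha<\alpha(X_{f\rest n})$, and let $Z_\alpha=X_{f\rest n}\setminus S_\alpha^{\rho_\delta(\alpha)}$, which is in $\N$. Let
\[
\Z=\{Z_\alpha\mid\alpha\in dom(\rho_\delta)\}\cup\{A_\gamma\mid\gamma<\delta\wedge\rho_\gamma\subseteq\rho_\delta\}.
\]
The $\rho_\gamma$ are distinct, so $|\Z|<\kappa$. Apply (2) to $\langle X_{f\rest n}\rangle_{n\in\omega}$ and $\Z$ to get $A_\delta$. Then (a) holds. If $\gamma<\delta$, then either $A_\gamma\in\Z$, or $\rho_\gamma$ and $\rho_\delta$ disagree at some $\alpha$. In the second case $A_\gamma$ and $A_\delta$ are almost contained in opposite sides of $S_\alpha$. So (b) holds as well, and $\A=\{A_\delta\mid\delta<\cc\}$ is as required.
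\end{proof}

The first application is not new.

\begin{proposition}\label{small}
If $\sS\leq\bb$, then $\I^+$ has an almost disjoint refinement for every tall ideal $\I$.
\end{proposition}

\begin{proof}
Choose a \textsf{MAD} family $\B\subseteq\I$. Since $\I^+\subseteq\I(\B)^+$, it is enough to check the hypotheses of Lemma \ref{tree} for $\N=\I(\B)$, with $\mathcal{C}$ the family of its infinite members. Here $\kappa=\bb$.

For (1), let $B_k$ ($k\in\omega$) be distinct members of $\B$ that have infinite intersection with $X$. Take a partition whose $n$-th interval meets $X\cap B_k$ for every $k\leq n$.

For (2), let $Y\subseteq X_0$ be a positive pseudointersection of the $X_n$. There is $\B_0\subseteq\B$ of size less than $\bb$ such that each member of $\Z$ is almost covered by finitely many members of $\B_0$. The infinite traces of $\B$ on $Y$ form a \textsf{MAD} family on $Y$, so there are at least $\mathfrak{a}\geq\bb$ of them. Choose $B\in\B\setminus\B_0$ with $B\cap Y$ infinite, and let $A=B\cap Y$.
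\end{proof}

\section{Chains and wide sets}

A \emph{descending sequence} is a sequence $E=\langle E_n\rangle_{n\in\omega}$ of infinite subsets of $\omega$ such that $E_{n+1}\subseteq E_n$ and $n<\min E_n$. For $m,m'\in E_0$ define
\[
m\prec_Em'\quad\text{if and only if}\quad m'\in E_m.
\]
This relation implies $m<m'$. It is transitive, because $E_{m'}\subseteq E_m$ when $m<m'$. We call the chains and antichains of this partial order \emph{$E$-chains} and \emph{$E$-antichains}. Every infinite $E$-chain is a pseudointersection of $E$. Conversely, a set that meets every $E_n$ contains an infinite $E$-chain.

\begin{definition}
A set $X\subseteq\omega$ is \emph{$E$-wide} if $X\cap E_n$ contains an $E$-antichain of size $n$ for every $n\in\omega$. By $\N_E$ we denote the family of sets that are not $E$-wide.
\end{definition}

A chain and an antichain have at most one common point. Together with Proposition \ref{dilworth}, this gives:

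\begin{lemma}\label{narrow}
$X\in\N_E$ if and only if $X\cap E_n$ is a finite union of $E$-chains for some $n$. Hence $\N_E$ is the (possibly improper) ideal generated by the $E$-chains and the sets $\omega\setminus E_n$.
\end{lemma}

The next lemma replaces the use of $\mathfrak{a}$ in Proposition \ref{small}. It is a form of the known inequality $\sS\leq\mathsf{cov}^*(\mathcal{ED}_{\mathrm{fin}})$ (see \cite{HMM} for this invariant).

\begin{lemma}\label{avoid}
Let $F_n$ ($n\in\omega$) be pairwise disjoint sets with $|F_n|=2^n$. Let $\Z$ be a family of fewer than $\sS$ sets such that $\sup_n|Z\cap F_n|<\infty$ for each $Z\in\Z$. Then $\bigcup_nF_n$ has an infinite subset that is almost disjoint from every member of $\Z$.
\end{lemma}

\begin{proof}
Identify $F_n$ with the set of binary strings of length $n$. There is a set $G\subseteq\prod_nF_n$ of size less than $\sS$ such that, for each $Z\in\Z$, the set $Z\cap\bigcup_nF_n$ is covered by the ranges of finitely many members of $G$. Choose an infinite $N\subseteq\omega$ that is not split by any of the sets
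\[
\{n>i\mid g(n)(i)=1\}\qquad(g\in G,\ i\in\omega).
\]
For each $g\in G$ there is then $x_g\in2^\omega$ such that, for every $i$, we have $g(n)(i)=x_g(i)$ for almost all $n\in N$. As $|G|<\cc$, some $x\in2^\omega$ is different from every $x_g$. For each $g$ we have $g(n)\neq x\rest n$ for almost all $n\in N$. So $\{x\rest n\mid n\in N\}$ is the required set.
\end{proof}

\begin{lemma}\label{wide}
Let $X_0\supseteq X_1\supseteq\cdots$ be $E$-wide.
\begin{enumerate}
\item The sets $X_n$ have an $E$-wide pseudointersection contained in $X_0$.
\item If $\Z\subseteq\N_E$ and $|\Z|<\sS$, then the sets $X_n$ have a pseudointersection contained in $X_0$ which is an $E$-chain and is almost disjoint from every member of $\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recursively choose $E$-antichains $F_n\subseteq X_n\cap E_n$ with $|F_n|=2^n$ and $\max F_n<\min F_{n+1}$. Their union witnesses (1).

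Let $Z\in\N_E$, and suppose that $Z\cap E_k$ is a union of $l$ chains. Then $|Z\cap F_n|\leq l$ for every $n\geq k$. Lemma \ref{avoid} therefore gives an infinite $A\subseteq\bigcup_nF_n$ almost disjoint from every member of $\Z$. Since $A$ meets every $E_n$, it contains an infinite $E$-chain, which witnesses (2).
\end{proof}

We now obtain the local form of the main theorem.

\begin{proposition}\label{local}
Assume $\bb\leq\sS$. For every descending sequence $E$ there is an \textsf{AD} family of $E$-chains such that every $E$-wide set contains one of its members.
\end{proposition}

\begin{proof}
We may assume that $E$-wide sets exist. Apply Lemma \ref{tree} to $\N_E$ and the family of infinite $E$-chains, noting that $\kappa=\sS$. Hypothesis (2) is part 2 of Lemma \ref{wide}. For hypothesis (1), given an $E$-wide $X$, take a partition whose $n$-th interval contains an $E$-antichain of size $n$ that lies in $X\cap E_n$.
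\end{proof}

\section{Deciding analytic sets along ultrafilters}

We say that a descending sequence $E$ \emph{decides} $\Sa\subseteq[\omega]^\omega$ if either all infinite $E$-chains are in $\Sa$, or none of them is. Proposition \ref{louveau} gives a deciding sequence inside each ultrafilter. These sequences may overlap in an arbitrary way, and then Proposition \ref{local} cannot be applied to them independently. The following result removes the overlaps.

\begin{proposition}\label{partition}
Let $\Sa\subseteq[\omega]^\omega$ be analytic. There is a family $\mathfrak{P}$ of countably generated filters such that:
\begin{enumerate}
\item Every ultrafilter extends exactly one member of $\mathfrak{P}$.
\item Every member of $\mathfrak{P}$ contains all the terms of a descending sequence that decides $\Sa$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $r\subseteq\omega$ be a code for $\Sa$, and let $\U$ be an ultrafilter. Consider the inner model $L[\U,r]$, built with $\U$ and $r$ as predicates. It satisfies \textsf{ZFC}, and in it $\U\cap L[\U,r]$ is an ultrafilter. Apply Proposition \ref{louveau} in this model to get a tree $T$, and put
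\[
E_n=\bigcap\{suc_T(s)\mid s\in T\wedge ran(s)\subseteq n+1\}\setminus(n+1).
\]
The intersection is over finitely many $s$, including $s=\emptyset$. So $E$ is a descending sequence with terms in $\U$. If $m_0<m_1<\cdots$ is an $E$-chain, then $m_0\in suc_T(\emptyset)$ and $m_{k+1}\in E_{m_k}\subseteq suc_T(\langle m_0,\dots,m_k\rangle)$ for each $k$. Thus every infinite $E$-chain is a branch of $T$, and $E$ decides $\Sa$ in $L[\U,r]$. Both alternatives in the definition of deciding are $\Pi^1_2$ in $E$ and $r$. By Shoenfield's absoluteness theorem, $E$ decides $\Sa$ in $V$.

Next, $E$ appears at a countable level. Take a large limit ordinal $\lambda$ and a countable elementary submodel of $(L_\lambda[\U,r],\in,\U\cap L_\lambda[\U,r],r)$ that contains $E$. The transitive collapse fixes $E$ and all subsets of $\omega$ in the submodel. By condensation, the collapsed structure is $L_\beta[\U,r]$ for a countable limit ordinal $\beta$.

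Let $\beta(\U)$ be the least limit ordinal $\beta>\omega$ such that $L_\beta[\U,r]$ contains a descending sequence that has all its terms in $\U$ and decides $\Sa$ in $V$. We have shown that $\beta(\U)<\omega_1$. Let $\F(\U)$ be the filter generated by the countable set $\U\cap L_{\beta(\U)}[\U,r]$, and define
\[
\mathfrak{P}=\{\F(\U)\mid\U\in\omega^*\}.
\]
Then (2) holds, and every ultrafilter extends a member of $\mathfrak{P}$.

For uniqueness, suppose that an ultrafilter $\U'$ extends $\F(\U)$, and let $\beta=\beta(\U)$. The subsets of $\omega$ in $L_\beta[\U,r]$ are closed under complements, so $\U$ and $\U'$ agree on all of them. By induction, $L_\gamma[\U',r]=L_\gamma[\U,r]$ for every $\gamma\leq\beta$. It follows that $\beta(\U')=\beta$ and $\F(\U')=\F(\U)$. So $\F(\U')$ is the only member of $\mathfrak{P}$ contained in $\U'$.
\end{proof}

\section{Refinements of definable coideals}

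Fix an ideal $\I$ as in Theorem \ref{main}. It is tall, so by Proposition \ref{small} we may assume that $\bb<\sS$. In particular, $\omega_1<\sS$.

Closing an analytic family under infinite subsets keeps it analytic. So there are analytic families $\Sa_\alpha\subseteq\I\cap[\omega]^\omega$, for $\alpha<\omega_1$, each closed under infinite subsets, such that every infinite set contains a member of some $\Sa_\alpha$.

Let $\mathfrak{P}_\alpha$ be given by Proposition \ref{partition} for $\Sa_\alpha$. For each $\F\in\mathfrak{P}_\alpha$ fix a descending sequence $D^{\alpha,\F}$ that has its terms in $\F$ and decides $\Sa_\alpha$.

\begin{definition}
Let $\U$ be an ultrafilter.
\begin{enumerate}
\item The \emph{address} of $\U$ is the sequence $\langle\F_\alpha\rangle_{\alpha<\omega_1}$, where $\F_\alpha$ is the member of $\mathfrak{P}_\alpha$ contained in $\U$.
\item The entry $\F_\alpha$ is \emph{good} if all infinite $D^{\alpha,\F_\alpha}$-chains are in $\Sa_\alpha$. We say that $\U$ \emph{stops} if its address has a good entry.
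\item A \emph{node} is a countable initial segment $\sigma$ of the address of some ultrafilter. By $\F_\sigma$ we denote the filter generated by its entries.
\item A node is \emph{open} if it has no good entry. It is \emph{terminal} if it has a last entry and that is its only good entry.
\end{enumerate}
\end{definition}

Each $\F_\sigma$ is countably generated. An ultrafilter extends $\F_\sigma$ exactly when its address extends $\sigma$, and in this case we say that it \emph{passes through} $\sigma$. An ultrafilter that stops passes through exactly one terminal node. Consequently, if $t$ and $t'$ are distinct terminal nodes, every pseudointersection of $\F_t$ is almost disjoint from every pseudointersection of $\F_{t'}$.

\begin{lemma}\label{stops}
The following hold:
\begin{enumerate}
\item Every infinite set contains a pseudointersection of $\F_t$ for some terminal node $t$.
\item If the union of the entries in the address of $\U$ has a pseudointersection, then $\U$ stops.
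\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be infinite. Choose $Z'\subseteq Z$ in some $\Sa_\alpha$, and an ultrafilter $\U'$ containing $Z'$. Let $\F$ be the $\alpha$-th entry in the address of $\U'$. The set $Z'$ meets every term of $D^{\alpha,\F}$, so it contains an infinite $D^{\alpha,\F}$-chain. This chain is in $\Sa_\alpha$. Since $D^{\alpha,\F}$ decides $\Sa_\alpha$, the entry is good, and $\U'$ stops.

If $t$ is the terminal node of $\U'$, then $\F_t\cup\{Z'\}\subseteq\U'$ is countably generated, so it has a pseudointersection inside $Z'$. This proves (1). If $Z$ is a pseudointersection as in (2), then $\U'$ has the same address as $\U$, so $\U$ stops.
\end{proof}

By recursion on the length of $\sigma$, choose for each node $\sigma$ a descending sequence $E^\sigma$ with the following properties:
\begin{enumerate}
\item[(i)] The terms of $E^\sigma$ form a base of $\F_\sigma$.
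\item[(ii)] If $\rho$ is a proper initial segment of $\sigma$, then $E^\sigma_n\subseteq E^\rho_n$ for all but finitely many $n$.
\item[(iii)] If $\sigma$ is terminal and its last entry is $\F\in\mathfrak{P}_\alpha$, then $E^\sigma_n\subseteq D^{\alpha,\F}_n$ for every $n$.
\end{enumerate}
This is a diagonalization, since $\sigma$ has countably many initial segments and all the sets involved belong to $\F_\sigma$. By (iii), if $t$ is terminal, then every $E^t$-chain is in $\I$.

\begin{lemma}\label{somewhere}
Every $X\in\I^+$ is $E^\sigma$-wide for some node $\sigma$ that is open or terminal.
\end{lemma}

\begin{proof}
Choose an ultrafilter $\U$ such that $X\in\U$ and $\U\cap\I=\emptyset$. Suppose first that $\U$ passes through a terminal node $t$. No set $X\cap E^t_n$ is in $\I$, so none of them is a finite union of $E^t$-chains. By Lemma \ref{narrow}, $X$ is $E^t$-wide.

Suppose now that $\U$ does not stop. For $\beta<\omega_1$ let $\sigma_\beta$ be the initial segment of length $\beta$ of its address. All these nodes are open. Assume that $X$ is not $E^{\sigma_\beta}$-wide for any $\beta$.

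Let $\beta$ be a countable limit ordinal. By Lemma \ref{narrow}, some $X\cap E^{\sigma_\beta}_n$ is a finite union of $E^{\sigma_\beta}$-chains, so it is almost contained in every member of $\F_{\sigma_\beta}$. Since $\F_{\sigma_\beta}=\bigcup_{\gamma<\beta}\F_{\sigma_\gamma}$, there are $\gamma<\beta$ and $k\in\omega$ with $E^{\sigma_\gamma}_k\subseteq E^{\sigma_\beta}_n$. By the pressing down lemma, a single pair $(\gamma,k)$ works for uncountably many $\beta$. Then $X\cap E^{\sigma_\gamma}_k$, which belongs to $\U$, is a pseudointersection of all the entries in the address of $\U$. This contradicts Lemma \ref{stops}.
\end{proof}

The following dichotomy is what allows us to work with terminal nodes only.

\begin{proposition}\label{dichotomy}
For every $X\in\I^+$, at least one of the following holds:
\begin{enumerate}
\item $X$ is $E^t$-wide for some terminal node $t$.
\item There are $\cc$ terminal nodes $t$ such that $X$ contains a pseudointersection of $\F_t$.
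\end{enumerate}
\end{proposition}

\begin{proof}
Assume that (1) fails. By Lemma \ref{somewhere}, $X$ is $E^\sigma$-wide for an open node $\sigma$. During this proof, \emph{wide} means $E^\sigma$-wide, and an ultrafilter is wide if all of its members are. Since $\N_{E^\sigma}$ is an ideal, every wide set belongs to a wide ultrafilter. A wide ultrafilter contains every $E^\sigma_n$, so it passes through $\sigma$.

We first show that no wide ultrafilter containing $X$ stops. Suppose that such an ultrafilter passes through a terminal node $t$. As $\sigma$ is open, $t$ extends $\sigma$. By (ii) there is $n_0$ such that $E^t_m\subseteq E^\sigma_m$ for all $m\geq n_0$. For $n\geq n_0$, the set $X\cap E^t_n$ is wide, so it contains an $E^\sigma$-antichain $F$ of size $n$. If $m<m'$ are in $F$, then $m>n_0$ and $m'\notin E^\sigma_m$, hence $m'\notin E^t_m$. So $F$ is also an $E^t$-antichain. It follows that $X$ is $E^t$-wide, contrary to our assumption.

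We now claim the following:
\begin{quote}
For every wide $W\subseteq X$ there are distinct open nodes $\rho_0,\rho_1$ of the same length, and wide sets $W_0,W_1\subseteq W$, such that $W_i$ is a pseudointersection of $\F_{\rho_i}$ for $i<2$.
\end{quote}

Suppose that all wide ultrafilters containing $W$ had the same address. Choose a countable base for each of its entries, and let $\mathcal{G}$ be the union of these bases. For $G\in\mathcal{G}$, no wide ultrafilter contains $W\setminus G$, so $W\setminus G\in\N_{E^\sigma}$. Since $|\mathcal{G}|\leq\omega_1<\sS$, part 2 of Lemma \ref{wide} gives an infinite subset of $W$ that is almost disjoint from every $W\setminus G$. It is a pseudointersection of $\mathcal{G}$. By Lemma \ref{stops} these ultrafilters stop, which we have just excluded.

So there are wide ultrafilters $\U_0,\U_1$ that contain $W$ and have different addresses. Neither of them stops, so they pass through distinct open nodes $\rho_0,\rho_1$ of the same length. The sets $W\cap E^{\rho_i}_n$ belong to $\U_i$, so they are wide. Part 1 of Lemma \ref{wide} now gives $W_i$, and the claim is proved.

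Start with $W_\emptyset=X$ and apply the claim repeatedly. For each $s\in2^{<\omega}$ we obtain wide sets $W_{s^\frown0},W_{s^\frown1}\subseteq W_s$ and corresponding open nodes $\rho_{s^\frown0},\rho_{s^\frown1}$. For $f\in2^\omega$ choose a pseudointersection $Z_f\subseteq X$ of $\{W_{f\rest n}\mid n\in\omega\}$. By Lemma \ref{stops}, we may shrink $Z_f$ to a pseudointersection of $\F_{t_f}$ for a terminal node $t_f$.

An ultrafilter containing $Z_f$ passes through $t_f$ and through each $\rho_{f\rest n}$ with $n>0$. The latter nodes are open, so $t_f$ extends all of them. Since $\rho_{s^\frown0}$ and $\rho_{s^\frown1}$ are distinct and have the same length, the map $f\mapsto t_f$ is injective. Thus (2) holds.
\end{proof}

We are ready for the main result.

\medskip
\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal{H}$ be the family of those $X\in\I^+$ that are not $E^t$-wide for any terminal node $t$. By Proposition \ref{dichotomy} and $|\mathcal{H}|\leq\cc$, we can recursively choose pairwise distinct terminal nodes $t(X)$, for $X\in\mathcal{H}$, such that $X$ contains a pseudointersection of $\F_{t(X)}$. Let $B_{t(X)}\subseteq X$ be an infinite $E^{t(X)}$-chain. For all other terminal nodes $t$, put $B_t=\emptyset$.

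For each terminal node $t$, let $\A_t$ be the family given by Proposition \ref{local} for $E^t$. Define
\[
\A=\{B_{t(X)}\mid X\in\mathcal{H}\}\ \cup\bigcup_{t\text{ terminal}}\{A\in\A_t\mid A\cap B_t=\emptyset\}.
\]
The sets associated with the same node $t$ are pairwise almost disjoint. Each of them is an infinite $E^t$-chain, and so a pseudointersection of $\F_t$. Hence sets associated with different nodes are almost disjoint as well, and $\A$ is an \textsf{AD} family.

Let $X\in\I^+$. If $X\in\mathcal{H}$, it contains $B_{t(X)}$. Otherwise $X$ is $E^t$-wide for some terminal $t$. Since $B_t\in\N_{E^t}$, the set $X\setminus B_t$ is still $E^t$-wide. It therefore contains a member of $\A_t$, and that member belongs to $\A$. By Lemma \ref{contain}, $\I^+$ has an almost disjoint refinement.

The last assertion follows from Sierpi\'nski's theorem that every $\boldsymbol{\Sigma}^1_2$ set is the union of $\aleph_1$ Borel sets (see \cite[Chapter 25]{Jech}).
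\end{proof}

We record two concrete cases. The first is the case of $\mathcal{ED}_{\mathrm{fin}}$. The second concerns the families that witness $\mathfrak{a}_{closed}=\omega_1$ (see \cite{BK} and \cite[Section 7]{GK}).

\begin{corollary}
The following families have almost disjoint refinements:
\begin{enumerate}
\item $\{X\subseteq\omega\mid\limsup_n|X\cap R_n|=\infty\}$, for any partition $\{R_n\mid n\in\omega\}$ of $\omega$ into finite sets.
\item $\I(\B)^+$, for any \textsf{MAD} family $\B$ that is the union of $\aleph_1$ closed subsets of $[\omega]^\omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first family is either empty or the family of positive sets of a tall $F_\sigma$ ideal. In the second case, $\B$ itself is the required tall subfamily.
\end{proof}

Finally, we translate the theorem into the terms of the two original problems. A subset of $\omega^*$ is a \emph{$\cc$-set} if there are $\cc$ pairwise disjoint open sets, each of which contains it in its closure.

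\begin{corollary}
Let $\I$ be a tall $\boldsymbol{\Sigma}^1_2$ ideal, or more generally any ideal as in Theorem \ref{main}.
\begin{enumerate}
\item The nowhere dense set $\{\U\in\omega^*\mid\U\cap\I=\emptyset\}$ is a $\cc$-set.
\item There is a \textsf{MAD} family $\A\subseteq\I$ such that every $X\in\I^+$ contains $\cc$ members of $\A$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\{A_X\mid X\in\I^+\}$ be an almost disjoint refinement. Since $\I$ is tall, we may assume that each $A_X$ is in $\I$. Choose an \textsf{AD} family $\{A^\xi_X\mid\xi<\cc\}$ of subsets of each $A_X$.

Let $O_\xi$ be the set of ultrafilters that contain $A^\xi_X$ for some $X$. These sets are open and pairwise disjoint. If $\U\cap\I=\emptyset$, then every $X\in\U$ is positive and contains $A^\xi_X$, so $\U$ is in the closure of $O_\xi$. This proves (1).

For (2), extend the family of all $A^\xi_X$ to a maximal \textsf{AD} subfamily of $\I$. By tallness it is a \textsf{MAD} family.
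\end{proof}

\section{Open Problems}

The bound $\aleph_1$ in Theorem \ref{main} makes every node countable. This is needed both for Lemma \ref{stops} and for property (ii) of the sequences $E^\sigma$.

\begin{problem}
Does Theorem \ref{main} hold for unions of fewer than $\aleph_\omega$ analytic sets?
\end{problem}

A positive answer would be a common generalization of our theorem and of Shelah's theorem for $\cc<\aleph_\omega$. It is also natural to try replacing $L[\U,r]$ in Proposition \ref{partition} by a model that is correct about more complicated statements.

\begin{problem}
Assuming large cardinals, does Hechler's conjecture hold for every ideal in $L(\mathbb{R})$?
\end{problem}

The usual passage from Hechler's conjecture to a completely separable \textsf{MAD} family applies the conjecture again to the refinement just obtained. The families produced by Lemma \ref{tree} need not be unions of $\aleph_1$ analytic sets, so our theorem cannot be iterated in this way.

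\begin{problem}
Does $\mathfrak{a}_{closed}=\omega_1$ imply that there is a completely separable \textsf{MAD} family?
\end{problem}

\end{document}
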